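\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{The exact order of the small cap decoupling constants for the parabola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the $\ell^qL^p$ decoupling constant of the parabola for caps of size $R^{-\beta}\times R^{-1}$, for every $\frac12<\beta\le1$, $2\le p<\infty$ and $1\le q\le\infty$. When $\beta<1$ it is comparable to a power of $R$, even at the critical exponent $p=2+2/\beta$ and on the endpoint line $3/p+1/q=1$. When $\beta=1$ there is an extra factor $(\log R)^{p/2-1}$ precisely for $2<p\le\min(4,q)$. The main tool is a version of the $L^4$ square function estimate in which each pair of caps carries its own cutoff.
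\end{abstract}

\section{Introduction}

The purpose of this note is to replace the logarithmic factor in Johnsrude's small cap decoupling theorem \cite{J} by the correct one, which in most cases is a constant.

Let $R\ge2$ and $\beta\in[\frac12,1]$. Cut the $R^{-1}$-neighborhood $\mathcal N_{R^{-1}}(\mathbb P^1)$ of $\mathbb P^1=\{(t,t^2):|t|\le1\}$ into caps $\gamma$ by vertical strips of width $R^{-\beta}$, and put $\widehat{f_\gamma}=1_\gamma\hat f$. As in \cite{J}, $D_{p,q}(R;\beta)$ denotes the best constant in
\[
\|f\|_p^p\le D_{p,q}(R;\beta)\Big(\sum_\gamma\|f_\gamma\|_p^q\Big)^{p/q}
\]
for Schwartz $f$ with Fourier support in $\mathcal N_{R^{-1}}(\mathbb P^1)$, with the usual change when $q=\infty$.

Up to factors $C_\eps R^\eps$, these constants were found by Bourgain and Demeter \cite{BD} for $\beta=\frac12$, by Demeter, Guth and Wang \cite{DGW} for $q=p$, and by Fu, Guth and Maldague \cite{FGM} for $\frac3p+\frac1q\le1$. In the last range, Johnsrude \cite[Theorem 1.1]{J}, building on \cite{GM,GMW}, proved
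\begin{equation}\label{eq:J}
D_{p,q}(R;\beta)\lesssim(\log R)^{18+3p}\Big(R^{\beta(p-\frac pq-1)-1}+R^{p\beta(\frac12-\frac1q)}\Big).
\end{equation}
More is now known at the canonical scale $\beta=\frac12$. Following the sharp discrete restriction estimates of \cite{DFGGL,LY}, Du \cite{Du1,Du2} proved that $D_{p,2}(R;\frac12)\lesssim1$ for $2\le p<6$ and that $D_{6,2}(R;\frac12)\lesssim\log R$, which matches Bourgain's example \cite{B}. For small caps, Skouloudis and Yu \cite{SY} proved a lossless $L^6$ estimate when each $|f_\gamma|$ is essentially constant on a ball of radius $R$.

Set
\[
P_{p,q}(R;\beta)=1+R^{p\beta(\frac12-\frac1q)}+R^{\beta(p-\frac pq-1)-1}+R^{(\beta-\frac12)(p-\frac pq-1)}.
\]

\begin{theorem}[Sharp small cap decoupling]\label{main}
Let $2\le p<\infty$, $1\le q\le\infty$ and $\frac12<\beta\le1$. For all $R\ge2$,
\[
D_{p,q}(R;\beta)\sim
\begin{cases}
(1+R^{\beta-1}\log R)^{\frac p2-1}\,P_{p,q}(R;\beta)&\text{if }p\le\min(4,q),\\
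P_{p,q}(R;\beta)&\text{otherwise.}
\end{cases}
\]
The implicit constants depend only on $p,q,\beta$. If $p<6$ and $q>2$, they do not depend on $\beta$, and $\beta=\frac12$ is allowed.
\end{theorem}

When $\frac3p+\frac1q\le1$, the two middle terms of $P_{p,q}$ dominate. Thus for $\frac12<\beta<1$ the logarithm in \eqref{eq:J} can be deleted in the whole range. It was left open in \cite{J} whether the subpolynomial factor can be unbounded outside the case treated by Bourgain. For $\beta>\frac12$, Theorem \ref{main} shows that this happens exactly when $\beta=1$ and $2<p\le\min(4,q)$. The case $\beta=1$ is a local form of planar restriction theory and is essentially classical \cite{Z,H,BCSS}. The new case is $\frac12<\beta<1$, where the estimate on the line $\frac3p+\frac1q=1$ is the small cap counterpart of Zygmund's endpoint restriction theorem.

We deduce Theorem \ref{main} from the next estimate. The endpoint line is reached because the caps are allowed to have unrelated amplitudes.

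\begin{theorem}[Large value estimate]\label{level}
Let $\frac12\le\beta\le1$ and $0<\eps<1$, and let $f$ be as above with $\sum_\gamma\|f_\gamma\|_\infty\le1$. For $0<\alpha\le1$,
\[
\alpha^4|\{|f|>\alpha\}|\lesssim_\eps\Big(\frac{R^\beta}{(1+\alpha^2R^\beta)^{1-\eps}}+\frac{R^{2\beta-1}}{\alpha^{\eps}}\Big)\sum_\gamma\|f_\gamma\|_4^4 .
\]
\end{theorem}

At $\beta=\frac12$, interpolation with Du's results determines the order of $D_{p,q}$ except on one segment, where it gives $O(\log R)$. We improve this bound, but we do not determine the exact order on that segment.

\begin{theorem}[The remaining canonical segment]\label{canon}
If $p>6$, $\frac3p+\frac1q=1$ and $R\ge100$, then $1\lesssim D_{p,q}(R;\frac12)\lesssim_p(\log\log R)^3$.
\end{theorem}

The proofs of Theorems \ref{main} and \ref{level} use no earlier decoupling or restriction theorem. The proof of Theorem \ref{canon} quotes two estimates from the preprints \cite{Du1,Du2}.

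We write $X\lesssim Y$ for $X\le CY$, with $C$ independent of the scales, the height $\alpha$ and the functions, and $X\sim Y$ for $X\lesssim Y\lesssim X$. Also $e(t)=e^{2\pi it}$.

Section \ref{s:infra} contains an overview, the basic lemmas and the truncated square function estimate. Sections \ref{s:level}, \ref{s:main} and \ref{s:canon} prove Theorems \ref{level}, \ref{main} and \ref{canon}. The basic lemmas are proved in Section \ref{s:app}.

\section{Tools for proving Theorem \ref{level}}\label{s:infra}

\subsection{Overview}

Suppose that $f$ is a sum of $n$ canonical pieces $f_I$, and let $G=\sum|f_I|^2$. Where $G\le\lambda$ we have $|f|^2\le n\lambda$. One would like to bound the rest of $f$ in $L^4$ by $\int_{G>\lambda}G^2$ alone. The biorthogonality argument of Fefferman and C\'ordoba \cite{F,C} does not localize to $\{G>\lambda\}$. However, $f_If_J$ may be multiplied by a smooth function of the part of $G$ coming from the intervals \emph{between} $I$ and $J$, because this part is locally constant at the scale of $f_If_J$. This gives Proposition \ref{trunc}, which takes the place of both pruning and broad/narrow analysis.

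We estimate $\int_{G>\lambda}G^2$ by the high/low method \cite{GMW,FGM}. Theorem \ref{level} has to be lossless at two heights, $\alpha\sim R^{-\beta/2}$ and $\alpha\sim1$. Near the first we group the caps into blocks, as in \cite[Lemma 5.1]{Du2}. Near the second only about $\log(2/\alpha)$ frequency scales of $G$ matter, as observed in \cite{SY}. There remain $\log R$ possible amplitudes for the caps, and we cannot afford to pigeonhole among them. We show instead that their truncated square functions have separated heights and are therefore almost orthogonal.

\subsection{Notation}

Let $r\le N$ be the largest powers of two not exceeding $R^{1/2}$ and $R^\beta$, and let $M=N/r$. Except in \S\ref{s:lower}, intervals are half-open dyadic subintervals of $[0,1)$. We write $c_I$ for the center of $I$, and reserve $\gamma$ and $\theta$ for intervals of length $1/N$ and $1/r$. A family $(f_\gamma)$ in $L^2(\R^2)$ is \emph{admissible} if
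\[
\operatorname{supp}\widehat{f_\gamma}\subset\{\xi:|\xi_1-c_\gamma|\le A/N,\ |\xi_2-\xi_1^2|\le A/r^2\}.
\]
Here $A$ is any fixed constant, on which other constants may depend. We put
\[
f=\sum_\gamma f_\gamma,\qquad f_I=\sum_{\gamma\subset I}f_\gamma,\qquad W(f)=\sum_\gamma\|f_\gamma\|_4^4,
\]
and call $\gamma$ \emph{active} if $f_\gamma\ne0$. The pieces $f_\gamma$ of the introduction split into $O(1)$ families, each admissible after a possible reflection in $x_1$. It is therefore enough to prove our upper bounds for admissible families.

Choose $\psi\in C_c^\infty(\R^2)$ equal to $1$ on $[-A-A^2,A+A^2]^2$, and set
\[
\widehat{\phi_\gamma}(\xi)=\psi\big(N(\xi_1-c_\gamma),\,r^2(\xi_2-2c_\gamma\xi_1+c_\gamma^2)\big).
\]
Then $\|\phi_\gamma\|_1=\|\check\psi\|_1$ and $f_\gamma=f_\gamma*\phi_\gamma$. For any $u_\gamma\in L^2$, the family $(u_\gamma*\phi_\gamma)$ is admissible with a larger $A$.

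\subsection{Square functions}

Fix an admissible family and a dyadic $\delta\in[1/r,1]$. For $I$ of length $\delta$ let
\[
T_Ix=(\delta(x_1+2c_Ix_2),\delta^2x_2),\qquad w_I(x)=\delta^3(1+|T_Ix|^2)^{-2},
\]
\[
g_I=|f_I|^2*w_I,\qquad a_I(x)=e(-c_Ix_1-c_I^2x_2)f_I(x).
\]
Note that $\|w_I\|_1\sim1$. For $I,J$ of length $\delta$ let
\[
\zeta_{IJ}=(c_I+c_J,\,c_I^2+c_J^2),\qquad X=\frac{\partial_1}{\delta},\qquad
Y_{IJ}=\frac{\partial_2-(c_I+c_J)\partial_1}{\delta(\delta+|c_I-c_J|)}.
\]
An interval $I'$ of length $\delta$ is \emph{between} $I$ and $J$ if $c_{I'}$ lies in the closed interval with endpoints $c_I,c_J$.

\begin{lemma}[Local constancy]\label{const}
If $I'$ is between $I$ and $J$, and $j,k\in\{0,1\}$, then
\[
|X^jY_{IJ}^ka_{I'}|^2+|X^jY_{IJ}^kg_{I'}|\lesssim g_{I'}.
\]
In particular $|f_I|^2\lesssim g_I$.
\end{lemma}

\begin{lemma}[Biorthogonality]\label{bi}
If the $b_{IJ}$ are smooth and $X^jY_{IJ}^kb_{IJ}\in L^2$ for $j,k\in\{0,1\}$, then
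\[
\Big\|\sum_{I,J}e(\zeta_{IJ}\cdot x)\,b_{IJ}\Big\|_2^2\lesssim\sum_{I,J}\|(1+X)(1+Y_{IJ})b_{IJ}\|_2^2 .
\]
\end{lemma}

Fix an even smooth $\varphi:\R\to[0,1]$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\Pi_h$ be the Fourier multiplier with symbol $\varphi(N\xi_1/h)$.

\begin{lemma}[High and low estimates]\label{hl}
Suppose that each $\theta$ contains at most $m$ active $\gamma$. Let $G=\sum_{|I|=\delta}g_I$, and let $1\le h\le M$ be dyadic.
\begin{enumerate}
\item[(a)] $\|\Pi_hG\|_\infty\lesssim h\sum_\gamma\|f_\gamma\|_\infty^2$.
\item[(b)] If $\delta=1/r$, then $\|G-\Pi_hG\|_2^2\lesssim mM\log(2M/h)\,W(f)$.
\item[(c)] If at most $B$ of the $\gamma$ are active, then $\|f\|_4^4\lesssim(B+mM\log2M)\,W(f)$.
\item[(d)] If each $I$ of length $\delta$ contains at most $B$ active $\gamma$, then
$\|G-\Pi_1G\|_2^2\lesssim(B+mM\log2M)\,W(f)$.
\end{enumerate}
\end{lemma}

We will use this lemma through the implication
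\begin{equation}\label{eq:hl}
\|\Pi_hG\|_\infty\le\lambda/2\quad\Longrightarrow\quad\int_{G>\lambda}G^2\le4\|G-\Pi_hG\|_2^2 .
\end{equation}

\subsection{Truncation}

\begin{proposition}[Truncated square function estimate]\label{trunc}
Let $\mathcal I_l$ be disjoint collections of intervals of length $\delta$ which together cover the active $\gamma$. Suppose $\#\mathcal I_l\le n_l$, put $G_l=\sum_{I\in\mathcal I_l}g_I$, and let $\lambda_l>0$. There is a function $F$ such that
\begin{align}
\int|F|^2&\lesssim\int\Big(\sum_lG_l1_{\{G_l>\lambda_l\}}\Big)^2,\label{eq:F}\\
|f^2-F|&\lesssim\Big(\sum_I|f_I|\Big)\sum_l(n_l\lambda_l)^{1/2}.\label{eq:many}
\end{align}
If there is only one collection $\mathcal I_1$, then also
\begin{equation}\label{eq:one}
|f^2-F|\lesssim n_1\lambda_1 .
\end{equation}
The constants do not depend on the number of collections.
\end{proposition}

\begin{proof}
Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. All intervals in this proof belong to $\bigcup_l\mathcal I_l$. For $I\in\mathcal I_l$ and any $J$, let $G_{IJ}$ be the sum of $g_{I'}$ over the $I'\in\mathcal I_l$ between $I$ and $J$, and let $\chi_{IJ}=\chi(G_{IJ}/\lambda_l)$. Define
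\[
F=\sum_{I,J}\chi_{IJ}\chi_{JI}f_If_J .
\]

Let $j,k\in\{0,1\}$. Lemma \ref{const} gives $|X^jY_{IJ}^kG_{IJ}|\lesssim G_{IJ}$. Since $\chi'$ is supported in $[1,2]$ and $G_{IJ}\le G_l$, the chain rule gives
$|X^jY_{IJ}^k\chi_{IJ}|\lesssim1_{\{G_l>\lambda_l\}}$. Note that $Y_{IJ}=Y_{JI}$. For $I\in\mathcal I_l$ and $J\in\mathcal I_{l'}$, the function $b_{IJ}=\chi_{IJ}\chi_{JI}a_Ia_J$ therefore satisfies
\[
|X^jY_{IJ}^kb_{IJ}|^2\lesssim g_I1_{\{G_l>\lambda_l\}}\;g_J1_{\{G_{l'}>\lambda_{l'}\}} .
\]
Lemma \ref{bi} now gives \eqref{eq:F}.

Next fix $x$, $J$ and $l$, and let $S=\{I\in\mathcal I_l:\chi_{IJ}(x)<1\}$. On either side of $J$ (including $J$ itself), consider the member $I$ of $S$ farthest from $J$, if there is one. Every member of $S$ on that side appears in the sum $G_{IJ}(x)$, and $G_{IJ}(x)<2\lambda_l$. Hence
\begin{equation}\label{eq:S}
\sum_{I\in S}|f_I(x)|^2\lesssim\sum_{I\in S}g_I(x)\le4\lambda_l .
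\end{equation}
By symmetry, $|f^2-F|\le2\sum_J|f_J|\sum_{I:\chi_{IJ}<1}|f_I|$. So \eqref{eq:S} and Cauchy--Schwarz give \eqref{eq:many}. If there is one collection, then $\chi_{IJ}=\chi_{JI}$, and $2|f_If_J|\le|f_I|^2+|f_J|^2$ gives
\[
|f^2-F|\le\sum_J\sum_{I:\chi_{IJ}<1}|f_I|^2\lesssim n_1\lambda_1.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{level}}\label{s:level}

In this section $(f_\gamma)$ is admissible and not identically zero, $0<\alpha\le1$, and $L=\log(3+\alpha^2N)$.

\subsection{Moderate heights}

\begin{proposition}\label{moderate}
Suppose that $\sum_\gamma\|f_\gamma\|_\infty\le1$ and that each $\theta$ contains at most $m$ active $\gamma$. Then
\[
\alpha^4|\{|f|>\alpha\}|\lesssim L^{12}\big(\min(N,\alpha^{-2})+mM\log2M\big)W(f).
\]
\end{proposition}

\begin{proof}
Let $B=C_0L^4\alpha^{-2}$, with $C_0\ge1$ chosen below. If $B\ge N$, the claim follows from Lemma \ref{hl}(c), applied with $N$ in place of $B$, and Chebyshev's inequality. Assume $B<N$.

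Rank the $\gamma$ by decreasing $\|f_\gamma\|_\infty$, so that the one of rank $j$ has $\|f_\gamma\|_\infty\le1/j$. Those of rank at most $B$ form the initial piece of $f$. Divide the others into groups with ranks in $(n,2n]$, where $n=B,2B,4B,\dots$. There are $O(L)$ groups.

Fix a group. Starting from $[0,1)$, bisect each interval until it contains at most $B$ members of the group or has length $1/r$. A final interval other than $[0,1)$ has a parent with more than $B$ members. Hence all final intervals have length at least $B/(2N)$, so only $O(L)$ lengths occur, and there are at most $4n/B$ final intervals of each length. The members of the group lying in final intervals of one length form a piece.

We have split $f$ into at most $C_1L^2$ pieces, with $C_1$ independent of $C_0$. Let $\alpha'=\alpha/(C_1L^2)$. We claim that each piece $f'$ satisfies
\begin{equation}\label{eq:piece}
(\alpha')^4|\{|f'|>\alpha'\}|\lesssim(B+mM\log2M)W(f').
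\end{equation}
For the initial piece this follows from Lemma \ref{hl}(c). For another piece, let $G$ be the square function of $f'$ at the length of its final intervals. By Lemma \ref{hl}(a) we may choose $\lambda\sim1/n$ with $\|\Pi_1G\|_\infty\le\lambda/2$. Apply Proposition \ref{trunc} with one collection. By \eqref{eq:one}, $|(f')^2-F|\lesssim1/B$, so $|(f')^2-F|\le(\alpha')^2/2$ if $C_0$ is large. By \eqref{eq:F}, \eqref{eq:hl} and Lemma \ref{hl}(d), or Lemma \ref{hl}(b) when the length is $1/r$,
\[
\|F\|_2^2\lesssim(B+mM\log2M)W(f').
\]
Chebyshev's inequality gives \eqref{eq:piece}. Sum over the pieces, and note that $B\lesssim L^4\min(N,\alpha^{-2})$.
\end{proof}

\subsection{The highest peaks}

\begin{proposition}\label{peaks}
Suppose that each $\theta$ contains at most $m\le M$ active $\gamma$, and that $\|f_\gamma\|_\infty\le\nu_\theta/m$ for $\gamma\subset\theta$, where $\sum_\theta\nu_\theta\le1$. If $\alpha^4m$ exceeds a sufficiently large constant, then
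\[
\alpha^4|\{|f|>\alpha\}|\lesssim mM\log^2\Big(\frac{2M}{\alpha m}\Big)W(f).
\]
\end{proposition}

\begin{proof}
List the $\nu_\theta$ in decreasing order as $\nu_1\ge\nu_2\ge\cdots$, followed by zeros. For $l\ge0$ let $\mathcal I_l$ consist of the $\theta$ with rank in $[2^l,2^{l+1})$. Let $W_l$ be the corresponding part of $W(f)$. The numbers $s_l=2^l\nu_{2^l}$ have sum at most $2$. We replace them by a slowly varying majorant, as in Tao's frequency envelopes:
\[
\sigma_l=\sum_{j\ge0}2^{-|j-l|/4}s_j,\qquad H_l=2^{-l}\sigma_l^2 .
\]
Then
\[
\sum_l\sigma_l\lesssim1,\qquad\sum_{\theta\in\mathcal I_l}\nu_\theta^2\le H_l,\qquad H_{l+1}\le2^{-1/2}H_l .
\]
Since $\|f_\theta\|_\infty\le\nu_\theta$, we have $\sum_\theta|f_\theta|\le1$ and $G_l\lesssim H_l$.

Apply Proposition \ref{trunc} with $\delta=1/r$, $n_l=2^l$ and $\lambda_l=c\alpha^4H_l$. By \eqref{eq:many}, $|f^2-F|\lesssim c^{1/2}\alpha^2$. Fix $c$ so small that $|f^2-F|\le\alpha^2/2$. Then $\alpha^4|\{|f|>\alpha\}|\le4\|F\|_2^2$.

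Write $G_l^+=G_l1_{\{G_l>\lambda_l\}}$. At a point $x$ where these do not all vanish, let $l_0$ be the least index with $G_{l_0}^+(x)\ne0$. With $k=\lceil8\log_2(2/\alpha)\rceil$,
\[
\sum_{l>l_0+k}G_l(x)\lesssim2^{-k/2}H_{l_0}\lesssim\lambda_{l_0}\le G_{l_0}^+(x).
\]
Cauchy--Schwarz on the other $k+1$ terms gives $(\sum_lG_l^+)^2\lesssim\log(2/\alpha)\sum_l(G_l^+)^2$.

By Lemma \ref{hl}(a), $\|\Pi_hG_l\|_\infty\lesssim(h/m)H_l$. Since $\alpha^4m$ is large, there is a dyadic $h\sim\alpha^4m$ in $[1,M]$ such that $\|\Pi_hG_l\|_\infty\le\lambda_l/2$ for every $l$. Now \eqref{eq:hl} and Lemma \ref{hl}(b) give
\[
\int(G_l^+)^2\lesssim mM\log\Big(\frac{2M}{\alpha m}\Big)W_l .
\]
Sum in $l$ and use \eqref{eq:F}.
\end{proof}

\subsection{Combining the two estimates}

\begin{proof}[Proof of Theorem \ref{level}]
For an admissible family with $\sum_\gamma\|f_\gamma\|_\infty\le1$, we must show that
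\begin{equation}\label{eq:level}
\alpha^4|\{|f|>\alpha\}|\lesssim_\eps Z(\alpha)W(f),\qquad Z(\alpha)=N(1+\alpha^2N)^{\eps-1}+M^2\alpha^{-\eps}.
\end{equation}
For every fixed $C$ we have $L^C\le L^C\min(N,\alpha^{-2})\lesssim_{C,\eps}Z(\alpha)$.

Suppose first that $\alpha\le M^{-1/20}$, or that $M$ is bounded by a constant. By Young's inequality for products,
\[
L^{12}M^2\log2M\lesssim_\eps L^{C(\eps)}+M^{2+\eps/20}\lesssim_\eps Z(\alpha).
\]
So Proposition \ref{moderate} with $m=M$ gives \eqref{eq:level}.

Now suppose that $M$ is large and $\alpha>M^{-1/20}$. Let $\nu_\theta=\sum_{\gamma\subset\theta}\|f_\gamma\|_\infty$. Inside each $\theta$, rank the $\gamma$ by decreasing $\|f_\gamma\|_\infty$. For dyadic $1\le m\le M$, let $f^{(m)}$ be the sum of the $f_\gamma$ with rank in $[m,2m)$. It has at most $m$ active $\gamma$ in each $\theta$, and they satisfy $\|f_\gamma\|_\infty\le\nu_\theta/m$.

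The function $f'=\sum_{m<M^{1/2}}f^{(m)}$ has at most $2M^{1/2}$ active $\gamma$ in each $\theta$. Since $L^{12}M^{3/2}\log2M\lesssim L^C+M^2$, Proposition \ref{moderate} gives $\alpha^4|\{|f'|>\alpha/2\}|\lesssim_\eps Z(\alpha)W(f)$.

For $m\ge M^{1/2}$ let $\alpha_m=c\alpha(m/M)^{1/8}$, with $c$ so small that $\sum_m\alpha_m\le\alpha/2$. Then $\alpha_m^4m\ge c^4M^{1/20}$ is large, and Proposition \ref{peaks} gives
\[
\alpha^4|\{|f^{(m)}|>\alpha_m\}|\lesssim M^2\Big(\frac mM\Big)^{1/2}\log^2\Big(\frac{2M}{\alpha m}\Big)W(f).
\]
The sum over $m$ is $O(M^2\log^2(2/\alpha)W(f))$. This proves \eqref{eq:level}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:main}

Let $K(1/p,1/q)$ be the norm of $(u_\gamma)\mapsto\sum_\gamma u_\gamma*\phi_\gamma$ from $\ell^q(L^p)$ to $L^p$. Then $D_{p,q}(R;\beta)\lesssim K(1/p,1/q)^p$. Conversely, an $\ell^qL^p$ estimate for admissible families gives the same bound for $K$, up to a constant. By the Riesz--Thorin theorem for mixed norms, $\log K$ is convex.

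\subsection{The endpoint line}

The following lemma is a Marcinkiewicz-type argument with a change of measure.

\begin{lemma}\label{strong}
Let $4<p<\infty$ and $q=p/(p-3)$. Suppose that, for each dyadic $0<\alpha\le1$,
\begin{equation}\label{eq:restricted}
|\{|f|>\alpha\}|\lesssim\Lambda(\alpha)\sum_\gamma\mu_\gamma^2\|f_\gamma\|_2^2
\end{equation}
for all admissible Schwartz families with $\|f_\gamma\|_\infty\le\mu_\gamma$ and $\sum_\gamma\mu_\gamma\le1$. Then
\[
K(1/p,1/q)\lesssim\sum_\alpha\big(\alpha^p\Lambda(\alpha)\big)^{1/p}.
\]
\end{lemma}

\begin{proof}
Take an admissible family, normalized so that the numbers $\mu_\gamma=\|f_\gamma\|_p^q$ sum to $1$, and omit the inactive $\gamma$. For $j\in\Z$ let
\[
\Omega_{\gamma,j}=\{2^{j-1}\mu_\gamma<|f_\gamma|\le2^j\mu_\gamma\},\qquad
f_\gamma^j=\frac{(f_\gamma1_{\Omega_{\gamma,j}})*\phi_\gamma}{2^j\|\check\psi\|_1},\qquad f^j=\sum_\gamma f^j_\gamma .
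\]
Each $\Omega_{\gamma,j}$ is bounded, because $\widehat{f_\gamma}\in L^1$. So $(f_\gamma^j)_\gamma$ is an admissible Schwartz family with $\|f_\gamma^j\|_\infty\le\mu_\gamma$. Also $f=\|\check\psi\|_1\sum_j2^jf^j$, with uniform convergence. Since $\|f_\gamma\|_p^p=\mu_\gamma^{p-3}$,
\[
\sum_j2^{jp}\sum_\gamma\mu_\gamma^2\|f_\gamma^j\|_2^2\le\sum_{\gamma,j}2^{jp}\mu_\gamma^4|\Omega_{\gamma,j}|\lesssim\sum_\gamma\mu_\gamma^{4-p}\|f_\gamma\|_p^p=1 .
\]
Let $E_{j,\alpha}=\{|f^j|>\alpha\}$. As $|f^j|\le1$, we have $|f|\lesssim\sum_\alpha\alpha\sum_j2^j1_{E_{j,\alpha}}$. A sum of distinct powers of two is at most twice its largest term, so
\[
\Big\|\sum_j2^j1_{E_{j,\alpha}}\Big\|_p^p\lesssim\sum_j2^{jp}|E_{j,\alpha}|\lesssim\Lambda(\alpha).
\]
The triangle inequality in $\alpha$ completes the proof.
\end{proof}

Since $W(f)\le\sum_\gamma\mu_\gamma^2\|f_\gamma\|_2^2$, the estimate \eqref{eq:level} lets us take $\Lambda(\alpha)=\alpha^{-4}Z(\alpha)$. With $t=\alpha N^{1/2}$,
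\[
\alpha^p\Lambda(\alpha)=N^{3-p/2}\frac{t^{p-4}}{(1+t^2)^{1-\eps}}+M^2\alpha^{p-4-\eps}.
\]
If $4<p<6$, take $\eps<\min(p-4,3-\frac p2)$. The first term then decays geometrically away from $t=1$, and the second away from $\alpha=1$. If $p\ge6$ and $\beta>\frac12$, take $\eps=\beta-\frac12$. The first term is then at most $(\alpha^2N)^\eps\lesssim\alpha^{2\eps}M^2$. In both cases $K(1/p,1-3/p)^p\lesssim N^{3-p/2}+M^2$. Equivalently,
\begin{equation}\label{eq:line}
K(x,y)\lesssim\max\big(N^{\frac12-y},M^{1-x-y}\big)\qquad\text{if }3x+y=1,\ 0<x<\tfrac14 .
\end{equation}
For $x>\frac16$ the constant is uniform in $\beta\in[\frac12,1]$.

\subsection{The other exponents}

Write $(x,y)=(1/p,1/q)$. The following four cases cover $0<x\le\frac12$, $0\le y\le1$.

\smallskip\noindent\underline{Case 1: $x<\frac14$ and $3x+y\le1$.} H\"older's inequality in $\gamma$ and \eqref{eq:line} give
\[
K(x,y)\le N^{1-3x-y}K(x,1-3x)\lesssim N^{\frac12-y}+N^{1-x-y}R^{-x}.
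\]

\noindent\underline{Case 2: $x+y\ge1$.} Plancherel's theorem gives $K(\frac12,\frac12)\lesssim1$, and the triangle inequality gives $K(0,1)\lesssim1$. By convexity and the nesting of the $\ell^q$ spaces, $K(x,y)\lesssim1$.

\smallskip\noindent\underline{Case 3: $y>x$, $3x+y>1$ and $x+y<1$.} This is the open triangle with vertices $(\frac12,\frac12)$, $(\frac14,\frac14)$, $(0,1)$. Thus $(x,y)$ lies on a segment from $(\frac12,\frac12)$ to a point $(x^*,1-3x^*)$ with $0<x^*<\frac14$. Both exponents in \eqref{eq:line} are affine and vanish at $(\frac12,\frac12)$. By convexity, $K(x,y)\lesssim\max(N^{\frac12-y},M^{1-x-y})$. Note that $x^*>\frac16$ when $q>2$.

\smallskip\noindent\underline{Case 4: $x\ge\frac14$ and $y\le x$.} Lemma \ref{hl}(c) with $B=N$ and $m=M$ gives $K(\frac14,\frac14)^4\lesssim N(1+R^{\beta-1}\log R)$. Interpolating with $(\frac12,\frac12)$ and then using H\"older's inequality, we get
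\[
K(x,y)\lesssim N^{\frac12-y}(1+R^{\beta-1}\log R)^{\frac12-x}.
\]

Taking $p$th powers gives the upper bounds in Theorem \ref{main}, with the stated uniformity.

\subsection{Lower bounds}\label{s:lower}

We return to the caps of the introduction and put $N=R^\beta$, $M=R^{\beta-1/2}$. A single cap gives $D_{p,q}\ge1$, so we may assume that $R$ is large. We use only caps lying over $[0,1]$, and $c_\gamma$ is the center of the interval under $\gamma$. Fix a Schwartz function $\Phi$ with $\Phi(0)=1$ and with $\hat\Phi\ge0$ supported in the ball of radius $\frac1{10}$. The first three examples are standard; see \cite{FGM}.

Take $f_\gamma=\pm e(c_\gamma x_1+c_\gamma^2x_2)\Phi(x/R)$. Since $p\ge2$, averaging over the signs gives $D_{p,q}\gtrsim N^{p/2-p/q}$.

Next let
\[
\Phi_\gamma(x)=e(c_\gamma x_1+c_\gamma^2x_2)\,\Phi\Big(\frac{x_1+2c_\gamma x_2}N,\frac{x_2}R\Big).
\]
Its Fourier transform is nonnegative and supported in $\gamma$, and $\|\Phi_\gamma\|_p^p\sim NR$. For an interval $I\subset[0,1]$ of length $s\ge4R^{-1/2}$, let $\Phi_I$ be the sum over the $\sim Ns$ caps lying over $I$. On the support of $\widehat{\Phi_I}$,
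\[
\xi\cdot x=c_Ix_1+c_I^2x_2+O\big(s|x_1+2c_Ix_2|+s^2|x_2|\big).
\]
Hence, for a small constant $c$,
\begin{equation}\label{eq:knapp}
|\Phi_I|\gtrsim Ns\quad\text{on }\{|x_1+2c_Ix_2|\le c/s,\ |x_2|\le c/s^2\}.
\end{equation}
So $D_{p,q}\gtrsim(Ns)^{p-p/q}/(s^3NR)$. The choices $s=1$ and $s=4R^{-1/2}$ give the last two terms of $P_{p,q}$.

The logarithm comes from Besicovitch compression, as in \cite{BCSS}. We use the explicit construction of \cite{K}. Let $n$ be the largest integer with $s=2^{-n}\ge4R^{-1/2}$, and let $\rho=c/s^2\sim R$. For the dyadic interval $I$ of length $s$ with left endpoint $\sum_{k=1}^nd_k2^{-k}$, where $d_k\in\{0,1\}$, put $t_I=\sum_kd_k2^{-k}k/n$. By \eqref{eq:knapp}, the translate of $\Phi_I$ by $(2\rho t_I,0)$ has modulus $\gtrsim M$ on
\[
U_I=\{0\le x_2\le\rho,\ |x_1+2c_Ix_2-2\rho t_I|\le\rho s\}.
\]
A point of $U_I$ with $v=x_2/\rho\in[\frac{j-1}n,\frac jn]$ satisfies
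\[
\frac{x_1}\rho=2\sum_{k\le n}d_k2^{-k}\Big(\frac kn-v\Big)+O(2^{-n})=2\sum_{k\le j}d_k2^{-k}\Big(\frac kn-v\Big)+O\Big(\frac{2^{-j}}n+2^{-n}\Big).
\]
The slice of $\bigcup U_I$ at this height therefore has length $O(\rho(n^{-1}+2^{j-n}))$. Thus $|\bigcup U_I|\lesssim\rho^2/n$, while $\sum|U_I|=2\rho^2$. By H\"older's inequality, $\int(\sum1_{U_I})^{p/2}\gtrsim\rho^2n^{p/2-1}$. Adding the translates with random signs gives
\[
D_{p,q}\gtrsim\frac{M^pR^2(\log R)^{p/2-1}}{N^{p/q}\,NR}=N^{p/2-p/q}\big(R^{\beta-1}\log R\big)^{p/2-1}.
\]
If $p\le\min(4,q)$, then $P_{p,q}\sim N^{p/2-p/q}$, because $M^2\le N\le R$. This completes the proof of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{canon}}\label{s:canon}

We first state the results of Du that we need. Let $0<\delta<\frac12$. Consider sums $F=\sum F_\theta$ of Schwartz functions with Fourier supports in $\{|\xi_1-c_\theta|\le A\delta,\ |\xi_2-\xi_1^2|\le A\delta^2\}$, where the $c_\theta\in[0,4)$ are $\delta$-separated. Write $[F]_s=(\sum_\theta\|F_\theta\|_s^2)^{1/2}$.

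\begin{theorem}[Theorem 1.2 of \cite{Du1}; Proposition 1.2 of \cite{Du2}]\label{du}\
\begin{enumerate}
\item[(a)] If the centers lie in $[0,1]$, then $\|F\|_{L^{6,\infty}}^6\lesssim[F]_\infty^4[F]_2^2$.
\item[(b)] Let $F,F'$ be two such sums, with centers in two intervals at distance at least $1$. Suppose $[F]_\infty\le a$ and $[F']_\infty\le b$, where $0<a\le b$. Then, for an absolute $\kappa>0$,
\[
\int|FF'|^3\lesssim(a/b)^\kappa\log(1/\delta)\max\big(a^4[F]_2^2,\,b^4[F']_2^2\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{canon}]
The lower bound is trivial. We have $N=r$, and we may assume that $N$ is large. We verify \eqref{eq:restricted}. Let $\|f_\theta\|_\infty\le\mu_\theta$, $\sum\mu_\theta\le1$ and $V=\sum\mu_\theta^2\|f_\theta\|_2^2>0$. For $l\ge0$ let $f_l$, $\sigma_l$ and $V_l$ be the parts of $f$, $\sum\mu_\theta$ and $V$ coming from $2^{-l-1}<\mu_\theta\le2^{-l}$. Theorem \ref{du}(a) gives $\|f_l\|_{L^{6,\infty}}\lesssim\sigma_l^{1/3}V_l^{1/6}$. Since $L^{6,\infty}$ is normable, H\"older's inequality gives
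\begin{equation}\label{eq:window}
\Big\|\sum_{l\in S}f_l\Big\|_{L^{6,\infty}}^6\lesssim(\#S)^3\sum_{l\in S}V_l
\end{equation}
for every finite set $S$ of indices.

The $f_l$ with $2^{-l}\le\alpha/(4N)$ contribute at most $\alpha/4$ to $|f|$. Discard them, leaving $k\lesssim\log(2N/\alpha)$ indices. By \eqref{eq:window} we may take $\Lambda(\alpha)=\alpha^{-6}\log^3(2N/\alpha)$. With this choice, the heights $\alpha\le(\log N)^{-4/(p-6)}$ contribute $O(1)$ to the sum in Lemma \ref{strong}. It remains to show that for larger $\alpha$ we may take $\Lambda(\alpha)=\alpha^{-6}(\log\log N)^3$.

Let $l<l'$. A Whitney decomposition gives
\[
f_lf_{l'}=\mathcal E+\sum_{(I,J)}f_{l,I}f_{l',J}.
\]
Here $I,J$ are nonadjacent intervals of equal length at least $4/N$ with adjacent parents. In $\mathcal E$ each $\theta$ is paired with $O(1)$ others, so $|\mathcal E|\lesssim2^{-l'}$. Put $m_I=\sum_{\theta\subset I}(\mu_\theta+\mu_\theta^2\|f_\theta\|_2^2/V)$. Then
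\[
[f_{l,I}]_\infty^2\le2^{-l}m_I,\qquad[f_{l,I}]_2^2\le4^{l+1}Vm_I,
\]
and likewise for $f_{l',J}$. Rescale parabolically so that $I,J$ become unit intervals in $[0,4)$. This multiplies both sides of Theorem \ref{du}(b) by the same Jacobian. Applying that estimate to $m_J^{-1/2}f_{l',J}$ and $m_I^{-1/2}f_{l,I}$, with $a=2^{-l'/2}$ and $b=2^{-l/2}$, gives
\[
\|f_{l,I}f_{l',J}\|_3\lesssim(m_Im_J)^{1/2}\big(2^{-\kappa(l'-l)/2}V\log N\big)^{1/3}.
\]
At each of the $O(\log N)$ lengths, $\sum(m_Im_J)^{1/2}\lesssim1$. Hence
\[
\|f_lf_{l'}-\mathcal E\|_3^3\lesssim2^{-\kappa(l'-l)/2}(\log N)^4V .
\]

Let $\tau=\alpha/(4k)$, so that $\tau^{-1}$ is at most a fixed power of $\log N$. Let $k_0=\lceil C\log\log N\rceil$, with $C=C(p)$ large. If $l'-l>k_0$, then $|\mathcal E|\le\tau^2/2$, and Chebyshev's inequality gives $|\{\min(|f_l|,|f_{l'}|)>\tau\}|\le V/k^2$. So, outside a set of measure $V$, all indices with $|f_l(x)|>\tau$ lie in one window $[ik_0,(i+2)k_0)$ with $i\in\Z$. If also $|f(x)|>\alpha$, the sum of the retained $f_l(x)$ over that window exceeds $\alpha/2$ in modulus. Each index lies in two windows, so \eqref{eq:window} gives $|\{|f|>\alpha\}|\lesssim k_0^3\alpha^{-6}V$. Since $p>6$, Lemma \ref{strong} finishes the proof.
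\end{proof}

\section{Appendix: Proofs of the basic lemmas}\label{s:app}

\begin{proof}[Proof of Lemma \ref{const}]
In the coordinates $y=T_{I'}x$, the function $a_{I'}$ has Fourier support in a ball of radius $O(1)$, and $g_{I'}=|a_{I'}|^2*w$ with $w(y)=(1+|y|^2)^{-2}$. Write $a_{I'}$ as its own convolution with a fixed Schwartz function. Cauchy--Schwarz then gives $|\partial_y^\sigma a_{I'}|^2\lesssim g_{I'}$ for $|\sigma|\le2$. Since $|\partial^\sigma w|\lesssim w$, we also have $|\partial_y^\sigma g_{I'}|\lesssim g_{I'}$. Finally,
\[
X=\partial_{y_1},\qquad Y_{IJ}=\frac{(2c_{I'}-c_I-c_J)\partial_{y_1}+\delta\,\partial_{y_2}}{\delta+|c_I-c_J|},
\]
and the coefficients are at most $1$ in modulus because $I'$ is between $I$ and $J$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bi}]
Let $\mathfrak m_{IJ}$ be the symbol of $(1+X)(1+Y_{IJ})$. By Plancherel and Cauchy--Schwarz, it is enough to show that
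$\sum_{I,J}|\mathfrak m_{IJ}(\xi-\zeta_{IJ})|^{-2}\lesssim1$ for every $\xi$.

The integers $u=(c_I+c_J)/\delta$ and $d=|c_I-c_J|/\delta$ determine $\{I,J\}$, and $\zeta_{IJ}=(\delta u,\delta^2(u^2+d^2)/2)$. Write $\xi=(\delta s,\delta^2t)$ and $z_u=2t+u^2-2us$. Direct calculation gives
\[
|\mathfrak m_{IJ}(\xi-\zeta_{IJ})|^2=\big(1+4\pi^2(s-u)^2\big)\Big(1+\pi^2\frac{(z_u-d^2)^2}{(1+d)^2}\Big).
\]
For $d\ge1$ we have $|z_u-d^2|/(1+d)\ge\frac12|d-\max(z_u,0)^{1/2}|$. Summing first in $d$ and then in $u$ gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hl}]
The frequency count below is the usual one in the high/low method; compare \cite{FGM} and \cite[Lemma 5.1]{Du2}. Write $G=\sum_I\sum_{\gamma,\gamma'\subset I}v_{\gamma\gamma'}$, where $v_{\gamma\gamma'}=(f_\gamma\overline{f_{\gamma'}})*w_I$. Every $\eta$ in the Fourier support of $v_{\gamma\gamma'}$ satisfies
\begin{equation}\label{eq:supp}
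\eta_1=c_\gamma-c_{\gamma'}+O(1/N),\qquad\eta_2=\big(c_\gamma+c_{\gamma'}+O(1/N)\big)\eta_1+O(r^{-2}).
\end{equation}

(a): For each $\gamma$, only $O(h)$ choices of $\gamma'$ have $\Pi_hv_{\gamma\gamma'}\ne0$, and conversely. The operator $\Pi_h$ is convolution in $x_1$ with a kernel of $L^1$ norm $O(1)$. This gives (a). The same argument gives
\begin{equation}\label{eq:low2}
\|\Pi_1G\|_2\lesssim\sum_\gamma\|f_\gamma\|_4^2 .
\end{equation}

(b): Fix a dyadic $M'\sim M$, with $M'\ge M$, so large that $\Pi_{M'}g_\theta=g_\theta$ for every $\theta$. Let $1\le k<M'$ be dyadic. The symbol of $\Pi_{2k}-\Pi_k$ is supported in $k/N\le|\eta_1|\le4k/N$. For such $\eta$, \eqref{eq:supp} implies
\[
2c_\gamma=\eta_1+\frac{\eta_2}{\eta_1}+O\Big(\frac M{kr}\Big).
\]
This leaves $O(mM/k)$ active $\gamma$, and $O(1)$ choices of $\gamma'$ for each. By Plancherel and Cauchy--Schwarz,
\[
\|(\Pi_{2k}-\Pi_k)G\|_2^2\lesssim\frac{mM}k\sum_{|c_\gamma-c_{\gamma'}|\lesssim k/N}\|f_\gamma\|_4^2\|f_{\gamma'}\|_4^2\lesssim mM\,W(f).
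\]
These symbols have bounded overlap as $k$ varies. Hence, for every $\delta$,
\begin{equation}\label{eq:mid}
\|(\Pi_{M'}-\Pi_h)G\|_2^2\lesssim mM\log(2M/h)\,W(f).
\end{equation}
When $\delta=1/r$, this is (b).

(c): Take $\delta=1/r$. Lemmas \ref{const} and \ref{bi}, with $b_{IJ}=a_Ia_J$, give $\|f\|_4^4\lesssim\|G\|_2^2$. By \eqref{eq:low2} and Cauchy--Schwarz, $\|\Pi_1G\|_2^2\lesssim B\,W(f)$. Now use (b) with $h=1$.

(d): If $\eta$ lies in the Fourier support of $g_I-\Pi_{M'}g_I$, then $|\eta_1|\ge1/r$, and \eqref{eq:supp} gives $\eta_2/\eta_1=2c_I+O(\delta)$. These supports therefore have bounded overlap, and
\[
\|G-\Pi_{M'}G\|_2^2\lesssim\sum_I\|g_I\|_2^2\lesssim\sum_I\|f_I\|_4^4 .
\]
Apply (c) to each $f_I$, and add \eqref{eq:mid} with $h=1$.
\end{proof}

\end{document}
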